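\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\up}{{\uparrow}}
\newcommand{\bd}{\mathsf{b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jump}{\rightsquigarrow}
\newcommand{\Rk}{\mathrm{Rk}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Ker}{\mathrm{Ker}}

\title{Wadge Degrees of $\omega$-Languages of Deterministic\\ Higher-Order Pushdown Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Wadge degree of the $\omega$-language of a deterministic higher-order pushdown automaton is computable, uniformly in the order. Hence Wadge reducibility is decidable throughout the pushdown hierarchy. We also characterise the degrees that occur at each order. Together they form a hierarchy of length $\varepsilon_0$. The main tool is a fixed-point calculus with transfinite thresholds, whose formulas can be moved from one order to the previous one.

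{\em Keywords.} Wadge reducibility, Wagner hierarchy, higher-order pushdown automaton, ordinal rank, decidability.
\end{abstract}

\section{Introduction}\label{in}

W. Wadge \cite{wad} proved that the Borel sets of $\omega$-words are semi-well-ordered by continuous reducibility. K. Wagner \cite{wag} showed that the degrees of regular $\omega$-languages form a hierarchy of length $\omega^\omega$, and that the degree is computable from an automaton. V. Selivanov related this hierarchy to the fine hierarchy \cite{s98} and extended it to $k$-partitions \cite{s21}. The latter paper regards such results as the beginning of a constructive Wadge theory and proposes to carry them over to stronger devices.

For deterministic pushdown automata, J. Duparc \cite{d03} described the degrees and obtained the length $\omega^{\omega^2}$. The question whether his hierarchy is effective is raised in the survey \cite{fin}; see also \cite{loe} on the parity index and \cite{s23} on visibly pushdown automata. Deterministic Turing machines give the length $(\omega_1^{CK})^\omega$ \cite{s03}. For them, as for non-deterministic pushdown automata \cite{fin}, the degree is not computable.

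Between pushdown automata and Turing machines lie the pushdown automata of order $n$, which use $n$-fold nested stacks. Their configuration graphs have decidable monadic theories \cite{knu,cw}. This does not settle our problem, because Wadge degrees depend on ordinal ranks, which monadic formulas cannot measure. Moreover, even equality of the generated trees has recently been shown undecidable at order four \cite{xs}.

In this paper we extend the Wagner theory of sets to all orders. Let $\cD_n$ be the class of $\omega$-languages of deterministic pushdown automata of order $n$. Let $\kappa_0=\omega$ and $\kappa_{n+1}=\omega^{\kappa_n}$. In Subsection \ref{canon} we recall the canonical sets $C_{\gamma,0},C_{\gamma,1}$. They are indexed by a set $I$ of ordinals $\gamma=\omega_1^m\alpha_m+\cdots+\omega_1\alpha_1+\alpha_0$ with countable coefficients $\alpha_i$.

\begin{Theorem}\label{main1}
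There is an algorithm that, given $n$ and a deterministic pushdown automaton of order $n$, computes the Wadge degree of its $\omega$-language. Wadge reducibility is decidable on $\bigcup_n\cD_n$.
\end{Theorem}

\begin{Theorem}\label{main2}
The Wadge degrees of languages in $\cD_n$ are precisely those of $C_{\gamma,0}$, $C_{\gamma,1}$ and $C_{\gamma,0}\oplus C_{\gamma,1}$, where $\gamma\in I$ has all its coefficients below $\kappa_n$. The hierarchy of $\cD_n$ has length $\kappa_n^\omega$, and that of $\bigcup_n\cD_n$ has length $\varepsilon_0$.
\end{Theorem}

For $n=0,1$, Theorem \ref{main2} gives the hierarchies of Wagner and Duparc. The main difficulty starts at order two, where the relevant ranks reach $\omega^\omega$ and can no longer be handled by finitely many nested unboundedness conditions.

The closest earlier work on ordinals is that of L. Braud and A. Carayol \cite{bc}, who determined which ordinals occur at each level of the pushdown hierarchy, and of K. Gelle and S. Iv\'an \cite{gi}, who computed the order types of algebraic well-orders. We use \cite{bc} only to realise the degrees. Several other ingredients are borrowed. Cutting a run at the outermost stack operations is standard \cite{knu}. The use of natural sums and indecomposable ordinals goes back to \cite{car,del}. The argument for Lemma \ref{key}(1) is familiar from unboundedness problems \cite{hko,cpsw}. The kernels of Section \ref{class} are Wagner's chains, adapted to infinite graphs.

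In Section \ref{prel} we recall the automata and represent their runs by terms of lower order. In Section \ref{form} we introduce rank formulas. Section \ref{lower} shows how to lower the order in such a formula, and deduces a decidability theorem and a gap theorem. In Section \ref{class} we prove Theorems \ref{main1} and \ref{main2}.

We use standard ordinal arithmetic. An ordinal is {\em indecomposable} if it is a power of $\omega$ (so $1$ is indecomposable). Ordinals below $\varepsilon_0$ are given by their Cantor normal forms. A {\em graph} is countable and has finitely many edge colours and vertex labels. The colour $0$ denotes the identity relation.

\section{Automata and terms}\label{prel}

In this section we fix the notation for automata and reduce their order by one.

\subsection{Higher-order pushdown automata}

A {\em $0$-stack} is a letter of a finite stack alphabet, and an {\em $(n+1)$-stack} is a non-empty sequence of $n$-stacks. The operations on $n$-stacks are the replacement of the top letter and, for $1\leq i\leq n$, the operations $push_i$ and $pop_i$. These respectively duplicate and remove the last entry of the topmost $i$-stack; the only entry cannot be removed.

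An {\em $n$-automaton} $\cA$ has finitely many states and coloured transitions. A transition tests the state and the top letter, performs an operation, and changes the state. The initial stack contains one letter. Let $U(\cA)$ be the tree of finite runs, with nodes labelled by their last states.

In a {\em deterministic acceptor} over a finite alphabet $X$, every configuration has either a single silent transition or one transition for each letter of $X$. Blocking is avoided as usual by bottom markers and a rejecting state. The states have priorities in $\omega$. A word $\xi\in X^\omega$ is accepted if the run reads all of $\xi$ and the least priority occurring infinitely often is even. The accepted languages form $\cD_n$. Muller acceptance gives the same class, effectively.

\subsection{Terms}

Fix a colour $\bd$ and a set of colours $J=\{1,\ldots,k\}$. A {\em term} is a tree $t$ in which these colours leave only certain nodes, the {\em calls}. A call has one $\bd$-child and one $j$-child for each $j\in J$. The subtree at the $\bd$-child is its {\em body}, and the $j$-children are its {\em continuations}.

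Let $T_w$ be the subtree at $w$, and $wa$ the $a$-child of a call $w$. Let $w\up j$ be the $j$-th continuation of the nearest call whose body contains $w$, if there is such a call. The graph $\hat t$ is obtained from $t$ by adding the edges $w\to w\up j$, with new colours $\up j$. A path in $\hat t$ can leave $T_w$ only by entering some $w\up j$, and then it never returns to $T_w$.

\begin{Lemma}\label{order}
From an $n$-automaton $\cA$ with $n>0$ one can compute an $(n-1)$-automaton $\cA'$ such that $t=U(\cA')$ is a term, and $U(\cA)$ is the unfolding of a graph whose edges are given by paths of length at most two in $\hat t$, with tests of labels.
\end{Lemma}

{\em Proof.} Identify the states of $\cA$ with new colours $J$. Keep the transitions that use neither $push_n$ nor $pop_n$. Replace a $push_n$-transition into $q$ by a transition into a new state $call_q$. From this state the colour $\bd$ leads to $q$, and each colour $j$ leads to $j$. Replace a $pop_n$-transition into $j$ by a transition into a new state $ret_j$. None of the new transitions changes the stack.

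A node $w$ with an old state represents a configuration of $\cA$. Its $n$-stack lists the $(n-1)$-stacks at the calls whose bodies contain $w$, followed by the one at $w$. The transitions of $\cA$ from this configuration correspond bijectively to the following paths: an edge to a node with an old state; an edge to a call followed by $\bd$; an edge to a node labelled $ret_j$ followed by $\up j$. \qed

\section{Rank formulas}\label{form}

Here we introduce the calculus in which the Wadge invariants will be expressed.

\subsection{Systems and ranks}

Consider a directed graph, whose vertices we call {\em points}. Let $\Reach(u)$ be the set of points reachable from $u$, including $u$. A monotone operator $F$ on sets of points is {\em additive} if
$$F(\emptyset)=\emptyset,\qquad F(Z\cup Z')=F(Z)\cup F(Z'),$$
and $u\in F(Z)$ implies $u\in F(Z\cap\Reach(u))$.

A {\em jump} $u\jump\cU$ is a point $u$ together with an ultrafilter $\cU$ that contains $\Reach(u)$. We write $u\jump z$ if $\cU$ is principal at $z$. A set of jumps defines the additive operator $F(Z)=\{u\mid u\jump\cU\ni Z\text{ for some }\cU\}$. Every additive operator arises in this way: if $u\in F(Z)$, take an ultrafilter that contains $Z$ and avoids the ideal $\{Z'\mid u\notin F(Z')\}$.

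A {\em system} $\cS$ is a graph with a set of jumps. A {\em majorant} is a function $\rho$ from points to $Ord\cup\{\infty\}$ that does not increase along edges and satisfies $\rho(u)>\beta$ whenever $u\jump\cU$ and $\{\rho\geq\beta\}\in\cU$. The least majorant is the {\em rank} $r$. Thus $\{r\geq\beta+1\}$ consists of the points from which $F(\{r\geq\beta\})$ is reachable.

A set $K$ is {\em convex} if it contains all paths between its points. For such $K$, the system $\cS|K$ keeps the edges within $K$ and the jumps with $u\in K\in\cU$.

\begin{Lemma}\label{basic}
\begin{enumerate}\itemsep-1mm
\item Let an ordinal-valued function $\rho$ not increase along edges. If all ranks in $\cS|S$ are below $N$, for every level set $S$ of $\rho$, then $r(u)<N(\rho(u)+1)$.
\item If $K_1,K_2$ are closed under predecessors, then the rank of $u$ in $\cS|(K_1\cup K_2)$ is the maximum of its ranks in those $\cS|K_i$ that contain $u$.
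\item Suppose all jumps are principal and are divided into two classes. Then $r$ is at most the natural sum of the ranks for the two classes.
\end{enumerate}
\end{Lemma}

{\em Proof.} (1) Let $r'(u)$ be the rank of $u$ within its level set. We check that $N\rho+r'$ is a majorant. Let $u\jump\cU$ and $\{N\rho+r'\geq\beta\}\in\cU$. The case $\beta<N\rho(u)$ is trivial. Otherwise $\Reach(u)\in\cU$ implies that $\cU$ contains the level set of $u$, so the jump is counted by $r'$.

(2) The maximum is a majorant, since an ultrafilter containing a union of two sets contains one of them.

(3) The natural sum is a majorant, being strictly monotone in both arguments. \qed

\subsection{Formulas and their two values}\label{values}

A {\em threshold} is either $\omega_1$ or an ordinal $\omega^\delta$ with $0<\delta<\varepsilon_0$. {\em Formulas} denote sets of vertices of a graph. They are built from labels and set variables by two constructions.

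A {\em program} is a finite set of rules $P\leftarrow P_1\wedge\cdots\wedge P_m$ (with $m\geq0$) and $P\leftarrow\la a\ra P'$. Here $P,P'$ are {\em predicates} of the program, and each $P_i$ is a predicate or an earlier formula, called an {\em atom}. The condition $\la a\ra P'$ says that some $a$-successor satisfies $P'$. Each predicate is a formula, interpreted by the least solution of the rules. This provides $\wedge$, $\vee$, $\la a\ra$, truth and falsity, which we use freely.

A {\em description} $\Sigma$ has a finite set $Q$ of states, a set of {\em moves} $(q,a,q')$ with formulas as {\em guards}, and formulas $\varphi_q$ for $q\in Q$, its {\em conditions}. The conditions may contain variables $Z=(Z_q)_{q\in Q}$ that do not occur in the guards. For every $q\in Q$ and threshold $\alpha$ there is a formula $\Rk^\alpha_q(\Sigma)$, in which $Z$ is bound.

We give each formula an {\em upper value} $\varphi^+$ and a {\em lower value} $\varphi^-$. For programs, use respectively the upper or the lower values of the atoms. A description $\Sigma$ on a graph with vertex set $V$ has the points $Q\times V$, and we regard $Z$ as a set of points. There is an upper (lower) edge $(q,x)\to(q',y)$ if $y$ is an $a$-successor of $x$ and $x$ is in the upper (lower) value of the guard of a move $(q,a,q')$. Put $F^\pm(Z)=\{(q,x)\mid x\in\varphi_q^\pm(Z)\}$.
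\begin{itemize}\itemsep-1mm
\item The {\em upper stages} are defined as follows. Stage $0$ is $Q\times V$. If $H$ is stage $\beta$, then stage $\beta+1$ consists of the points from which $F^+(H)$ is reachable by upper edges. At limits take intersections. The upper value of $\Rk_q^\alpha(\Sigma)$ consists of the $x$ with $(q,x)$ in stage $\alpha$.
\item The {\em lower system} has the lower edges, and all jumps $u\jump\cU$ such that $u\in F^-(Z)$ for every $Z\in\cU$. The lower value consists of the $x$ such that $(q,x)$ has rank at least $\alpha$ in this system.
\end{itemize}

Both values are monotone in the free variables and commute with substitution, and $\varphi^-\subseteq\varphi^+$. If the edges of a system are lower edges and its operator is contained in $F^-$, then its ranks are at most those of the lower system.

A formula is {\em exact} on a graph if its two values always coincide. If the guards and conditions are exact and $F^+$ is additive, then $\Rk^\alpha_q(\Sigma)$ is exact. We say that $\psi$ {\em refines} $\varphi$ if $\varphi^-\subseteq\psi^-$ and $\psi^+\subseteq\varphi^+$.

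We are interested only in exact formulas. However, our translations create formulas whose additivity we cannot test. The two values make such a test unnecessary, since a refinement of an exact formula has the same value.

\begin{Lemma}\label{transfer}
\begin{enumerate}\itemsep-1mm
\item A homomorphism that preserves labels and variables preserves both values.
\item Both values at $x$ depend only on the part reachable from $x$. Upper values are invariant under unfolding.
\item Let a graph on finitely many copies of $V$ be defined in $G$. Its labels and variables are given by formulas, and its edges by finite automata that walk in $G$ and test formulas. Let $G^+$ and $G^-$ be the graphs given by the upper and the lower values. Then every formula $\varphi$ translates effectively into a formula on $G$, one for each copy. Its upper value is that of $\varphi$ in $G^+$, and its lower value contains that of $\varphi$ in $G^-$. The translation takes programs to programs and $\Rk^\alpha$ to $\Rk^\alpha$.
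\end{enumerate}
\end{Lemma}

{\em Proof.} All items go by induction on formulas. In (1), the image of a jump, with the image ultrafilter, is a jump. In (2), jumps are concentrated on reachable points, and the upper stages in an unfolding are the preimages of the upper stages in the graph. In (3), index predicates and states by the copies, and simulate the walks by additional predicates or states. The additional states have false conditions. The upper stages on the old states do not change, and every old jump remains a jump. \qed

\subsection{Programs on terms}

A formula on $\hat t$ is {\em downward} if it does not use the colours $\up j$. Its values at $w$ depend only on $T_w$. A program on $\hat t$ is {\em simple} if all its atoms are downward; its rules may use $\up j$. We call the assertions $P(w)$ that it derives its {\em facts}.

A {\em profile} is a set $\theta$ of pairs $(j,P)$. The {\em run in $T_w$ from $\theta$} consists of the facts in $T_w$ that are derivable when, outside $T_w$, we assume just the facts $P(w\up j)$ for $(j,P)\in\theta$. This makes sense even if $w\up j$ is undefined. The facts of the whole program in $T_w$ form the run from the {\em true profile} $\{(j,P)\mid P(w\up j)\text{ is a fact}\}$. All these notions have upper and lower versions.

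\begin{Lemma}\label{thread}
Let $\Pi$ be a simple program. The following objects are computable.
\begin{enumerate}\itemsep-1mm
\item Downward formulas $\sigma_{\theta,P}$ whose upper (lower) value at $w$ says that $P(w)$ is in the upper (lower) run in $T_w$ from $\theta$.
\item For a downward $\chi$ having predicates of $\Pi$ among its free variables, a downward $\chi^\theta$ with the following properties. If $w\in\chi^-$ for the lower run in $T_w$ from $\theta$, then $w\in(\chi^\theta)^-$. If $w\in(\chi^\theta)^+$, then $w\in\chi^+$ for the upper run.
\item For a simple program that uses predicates of $\Pi$ as free variables, a simple program refining the result of this substitution.
\end{enumerate}
\end{Lemma}

{\em Proof.} (1) For each $\theta$ copy the rules of $\Pi$, with two changes. A rule $P\leftarrow\la\up j\ra P'$ makes $\sigma_{\theta,P}$ true if $(j,P')\in\theta$, and is dropped otherwise. A rule $P\leftarrow\la\bd\ra P'$ becomes, for all $\theta'$,
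$$\sigma_{\theta,P}\leftarrow\la\bd\ra\sigma_{\theta',P'}\wedge\bigwedge_{(j,P'')\in\theta'}\la j\ra\sigma_{\theta,P''}.$$
Correctness follows by induction on derivations.

(2) Apply Lemma \ref{transfer}(3) to the following graph on the pairs $(\theta,y)$. Interpret $P$ by $\sigma_{\theta,P}$, and inherit the other variables and the labels from $y$. Tree edges other than $\bd$ keep $\theta$. A $\bd$-edge leads from $(\theta,y)$ to $(\theta',y\bd)$ if $\sigma_{\theta,P}(yj)$ holds for all $(j,P)\in\theta'$.

For lower values, attaching to each node its profile in the run is a homomorphism from $T_w$ to this graph. For upper values, all profiles reachable from $(\theta,w)$ are contained in those of the run, so the projection to $T_w$ is a homomorphism on the reachable part.

(3) Add the rules of $\Pi$, and replace each atom $\chi$ by $\bigvee_\theta(\chi^\theta\wedge\bigwedge_{(j,P)\in\theta}\la\up j\ra P)$. \qed

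\section{Lowering the order}\label{lower}

In this section we eliminate the edges $\up j$ from rank formulas. The idea is that a large rank has one of two causes: it is already gained while moving down the term, or it comes from deeply nested returns. The depth of this nesting is itself the rank of a downward system.

\subsection{Estimates for local systems}\label{est}

In Subsections \ref{est} and \ref{defin} we put $w\up j=\infty_j$ when $w\up j$ is undefined. Here $\infty_j$ is a new node from which no edges or jumps start.

A system is {\em local} if its points are pairs $(q,w)$ with $q$ in a finite set, its edges follow edges of $\hat t$ or stay at a node, and every jump from $(q,w)$ is concentrated on the points in $T_w$. We also write $T_w$ for this convex set of points. The {\em inner rank} of $(q,w)$ is its rank in $\cS|T_w$.

Let $u=(q,w)$, $z=(p,w\up j)$ and $\ell=(u,z)$. Let $K(\ell)$ be the set of points of $T_w$ that reach $z$ by a path whose other points lie in $T_w$. If $u\in K(\ell)$, we call $\ell$ a {\em loop}. Its {\em value} $\val(\ell)$ is the rank of $u$ in $\cS|K(\ell)$. It does not exceed the inner rank of $u$.

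Let $[Z]_w$ be the set of points of $T_w$ that reach $Z\cap T_w$. Put
$$F^\beta(Z)=\{(q,w)\in[Z]_w\mid (q,w)\text{ has rank}\geq\beta\text{ in }\cS|[Z]_w\}.$$
By Lemma \ref{basic}(2), $F^\beta$ is additive, and it is given by local jumps. Let $\cS^\beta$ have the edges of $\cS$ and the operator $F^\beta$. The {\em skeleton} of $\cS$ has the operator $F^1$, and an edge from $(q,w)$ to every point of $T_w$ reachable from it.

\begin{Lemma}\label{climb}
Let $\cS$ be local and $M$ indecomposable.
\begin{enumerate}\itemsep-1mm
\item If all loop values are below $M$ and all inner ranks are below $Mc$, where $c\geq1$, then all ranks are below $Mc$.
\item If all loop values are below $M$ and all skeleton ranks are below $\mu$, then all ranks are below $M\mu$.
\item If $u$ has rank $c<\infty$ in $\cS^M$, then $r(u)<M(c+1)$.
\end{enumerate}
\end{Lemma}

{\em Proof.} (1) Let $u=(q,w)$. For $y\in T_w$, let $\rho(y)$ be the maximum of the rank of $y$ in $\cS|T_w$ and of the ordinals
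$$r(z)+(\text{rank of $y$ in }\cS|K(u,z)),$$
where $z$ ranges over the points at the nodes $w\up j$ with $y\in K(u,z)$. Outside $T_w$ put $\rho=r$. Since an ultrafilter selects one of the finitely many terms of the maximum, $\rho$ is a majorant on $\Reach(u)$.

So $r(u)$ is bounded by the inner rank of $u$ or by some $r(z)+\val(u,z)$. The ordinals below $Mc$ are closed under adding ordinals below $M$ on the right. Now use induction on the number of bodies containing $w$.

(2) We show by induction on $c$ that a point $u=(q,w)$ of skeleton rank $c$ has inner rank at most $Mc$. The assertion then follows from (1).

Let $Z$ be the set of points of skeleton rank at least $c$. Let $P=\Reach(u)\cap T_w$ and $P'=P\setminus[Z]_w$. No jump from $P$ contains $[Z]_w$, since otherwise $u\in F^1(Z)$. Thus all these jumps contain $P'$. The set $P'$ is closed under successors within $T_w$, and its points have skeleton ranks below $c$. By induction and (1), all ranks in $\cS|P'$ are below $Mc$ (for $c=0$ the set $P'$ is empty). Extending these ranks by the constant $Mc$ gives a majorant on $P$.

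(3) Restrict to $\Reach(u)$, and let $S$ be a level set of the rank of $\cS^M$. No point of $S$ is in $F^M(S)$. So the inner ranks of $\cS|S$, and hence its loop values, are below $M$. Apply (1) and Lemma \ref{basic}(1). \qed

\medskip
We now decompose loops. Consider a path witnessing a loop $\ell=(u,z)$, and suppose that its first edge leads to a point $u'\in T_w$. If this is not a $\bd$-edge, then $(u',z)$ is a loop, called a {\em component} of $\ell$. If it is a $\bd$-edge, the path leaves the body at a point $z'$. Then the loops $(u',z')$ and $(z',z)$ are both {\em components} of $\ell$, and {\em partners} of each other. The loops obtained from $\ell$ by repeatedly taking components, including $\ell$, are {\em inside} $\ell$.

By induction on the length of a path from $u$ to $y$, a loop $(y,z')$ is inside $\ell$ whenever $y\in\Reach(u)\cap T_w$ and $z'\in K(\ell)\cup\{z\}$. Let $\sk(\ell)$ be the rank of $u$ in the skeleton of $\cS|K(\ell)$. Passing to a component shrinks $K(\ell)$, so it increases neither $\val$ nor $\sk$.

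For a set $Y$ of loops, define a local system $\cS_Y$ that counts the uses of loops from $Y$. It has the edges of $\cS$. For every loop $\ell=((q,w),(p,w\up j))$ it also has the edges
$$(q,w)\to((j,p),w)\to(p,w\up j)$$
through a new point. Its only jumps are the $(q,w)\jump((j,p),w)$ with $\ell\in Y$. Let $\val_Y(\ell)$ be the value of $\ell$ in $\cS_Y$. It depends only on the members of $Y$ inside $\ell$.

\begin{Lemma}\label{product}
Let $M$ be indecomposable, and let every loop inside $\ell$ that is not in $Y$ have value below $M$. If $\sk(\ell),\val_Y(\ell)<\infty$, then
$$\val(\ell)<M\,(\sk(\ell)+1)\,(\val_Y(\ell)+1).$$
\end{Lemma}

{\em Proof.} Let $\ell=(u,z)$, and restrict to $K(\ell)\cap\Reach(u)$. Here the skeleton ranks are at most $\sk(\ell)$. Let $\rho$ be the rank used to define $\val_Y(\ell)$, and let $S$ be a level set of $\rho$. A loop of $\cS|S$ is inside $\ell$. It is not in $Y$, because $\rho$ is equal at its two ends. By Lemma \ref{climb}(2), the ranks in $\cS|S$ are below $M(\sk(\ell)+1)$. Apply Lemma \ref{basic}(1). \qed

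\medskip
Let $Y_0$ be the set of loops of positive value. Consider the graph with an edge from each loop to each of its components. We define two ranks on this graph.
\begin{itemize}\itemsep-1mm
\item The rank $h$ is given by the jumps $\ell\jump\ell'$, where $\ell'$ is a component of $\ell$ with a partner in $Y_0$.
\item For indecomposable $\xi$, the rank $g_\xi$ is given by the operator
$$G_\xi(Y)=\{\ell\mid\val_{Y\cap Y_0}(\ell)\geq\omega^\xi\}.$$
It is additive by Lemma \ref{basic}(3), since the ordinals below $\omega^\xi$ are closed under natural sum.
\end{itemize}

\begin{Lemma}\label{key}
\begin{enumerate}\itemsep-1mm
\item If $\val(\ell)\geq\omega$, then $\sk(\ell)\geq\omega$ or $h(\ell)\geq\omega$.
\item Let $\delta=\xi\kappa$, where $\xi$ is indecomposable and $\kappa$ is of the form $\omega^{\omega^\zeta}$. If $\val(\ell)\geq\omega^\delta$, then $\sk(\ell)\geq\omega^\delta$ or $g_\xi(\ell)\geq\kappa$.
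\end{enumerate}
\end{Lemma}

{\em Proof.} (1) Let $\sk(\ell)$ be finite. Lemma \ref{product} with $M=1$ gives $\val_{Y_0}(\ell)\geq\omega$. So $\ell$ is witnessed in $\cS_{Y_0}$ by paths with arbitrarily many jumps.

We show by induction on its length that a path with at least $2^m$ jumps gives $h(\ell)\geq m$. For $m>0$ the path splits into paths for one or two components. If one of them contains all the jumps, follow the edge to it. Otherwise both components have a member of $Y_0$ inside, and hence belong to $Y_0$. Then jump to a component whose path has at least $2^{m-1}$ jumps.

(2) Suppose $\sk(\ell)<\omega^\delta$ and $g_\xi(\ell)<\kappa$. Since $\delta$ is indecomposable and exceeds $\xi$, there is $\Lambda=\omega^\eta$ with $\eta<\delta$ and $(\sk(\ell)+1)\,\omega^\xi\leq\Lambda$. We show by induction on $\gamma=g_\xi(\ell')$ that
$$\val(\ell')<\Lambda^{\gamma+1}\quad\text{for all $\ell'$ inside $\ell$.}$$
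Let $Y=Y_0\cap\{g_\xi\geq\gamma\}$. By induction, the loops inside $\ell'$ that are not in $Y$ have values below $M=\Lambda^\gamma$. Also $\val_Y(\ell')<\omega^\xi$, since otherwise $g_\xi(\ell')>\gamma$. Lemma \ref{product} now gives $\val(\ell')<M\Lambda$, as required.

Finally, $\eta\leq\xi\gamma'$ for some $\gamma'<\kappa$, and the ordinals below $\kappa$ are closed under multiplication. Hence $\eta\,(g_\xi(\ell)+1)<\delta$, and $\val(\ell)<\omega^\delta$. \qed

\subsection{Defining the loop values}\label{defin}

A description $\Sigma$ on $\hat t$ is {\em local} if its guards and conditions are downward; its moves may use $\up j$. A local system {\em fits} $\Sigma$ if its edges are lower edges and its operator is contained in $F^-$.

A {\em ladder} for $\Sigma$ is a decreasing sequence $(H_\gamma)_{\gamma\in Ord}$ of sets of points, continuous at limits, such that each $H_\gamma$ is closed under predecessors along upper edges and $F^+(H_\gamma)\subseteq H_{\gamma+1}$. Any shift $(H_{\beta+\gamma})_\gamma$ is again a ladder. Call a pair $((q,w),z)$ {\em $\beta$-good} if $z\in H_0$ implies $(q,w)\in H_\beta$ for every ladder.

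\begin{Proposition}\label{loops}
Let $\Sigma$ be local, and let $\alpha$ be $0$, $1$, or a threshold. One can compute downward formulas $\lambda^\alpha_{q,j,p}$ such that the following hold for all terms, all values of the free variables, and all $\ell=((q,w),(p,w\up j))$.
\begin{itemize}\itemsep-1mm
\item[(S)] If $w\in(\lambda^\alpha_{q,j,p})^+$, then $\ell$ is $\alpha$-good.
\item[(C)] If $\ell$ is a loop of value at least $\alpha$ in a system that fits $\Sigma$, then $w\in(\lambda^\alpha_{q,j,p})^-$.
\end{itemize}
\end{Proposition}

{\em Proof.} We use induction on $\alpha$, for all $\Sigma$ at once.

{\em The case $\alpha=0$.} Take the simple program with a rule $K_q\leftarrow\text{guard}\wedge\la a\ra K_{q'}$ for each move, and let $\theta=\{(j,K_p)\}$. Regard its run in $T_w$ from $\theta$ as a set $K$ of points. The lower $K$ contains $K(\ell)$. The upper $K$ is contained in $H_0$ whenever $(p,w\up j)\in H_0$. Put $\lambda^0_{q,j,p}=\sigma_{\theta,K_q}$. Below, $K$ and $\theta$ keep this meaning.

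{\em An auxiliary formula.} Once the assertion is known for $\beta$, we obtain downward formulas $\Phi^\beta_q(W)$, with new variables $W=(W_q)$, such that
\begin{equation}\label{phi}
F^\beta(W)\subseteq\Phi^\beta(W)^-,\qquad W\subseteq H_\gamma\ \Rightarrow\ \Phi^\beta(W)^+\subseteq H_{\gamma+\beta}
\end{equation}
for all fitting systems and all ladders. To get them, add a state $\top$ with false condition, stationary moves $q\to\top$ guarded by $W_q$, and unguarded moves $\top\to\top$ along all $\up j$. Let $\Phi_q^\beta$ be $\lambda^\beta_{q,1,\top}$ for this description. The first inclusion is (C). For the second, apply (S) to the ladder shifted by $\gamma$, with all points in state $\top$ added to its initial set.

{\em The case $\alpha=1$.} Let $\varphi(K)$ be the tuple of conditions with $K$ substituted for $Z$. By (\ref{phi}) and Lemma \ref{thread}(2), we may take $\lambda^1_{q,j,p}=(\Phi^0_q(\varphi(K)))^\theta$.

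{\em The case $\alpha=\omega^\delta$ with $\delta$ decomposable.} Write $\alpha=\beta\alpha'$ with thresholds $\beta,\alpha'<\alpha$. Let $\Sigma'$ have the moves of $\Sigma$ and the conditions $\Phi^\beta(Z)$. Take for $\lambda^\alpha$ the formulas $\lambda^{\alpha'}$ of $\Sigma'$. If $(H_\gamma)$ is a ladder for $\Sigma$, then $(H_{\beta\gamma})$ is one for $\Sigma'$; this gives (S). If $\cS$ fits $\Sigma$, then $\cS^\beta$ fits $\Sigma'$; so (C) follows from Lemma \ref{climb}(3) applied to $\cS|K(\ell)$.

{\em The case $\alpha=\omega^\delta$ with $\delta$ indecomposable.} This includes $\alpha=\delta=\omega_1$. We let $\lambda^\alpha$ be the disjunction of two formulas, one for each alternative in Lemma \ref{key}. We show that each satisfies (S), and that its lower value holds under the corresponding alternative.

{\em First disjunct.} Let $\Sigma_1$ have the moves of $\Sigma$ that do not use any $\up j$. For each move $(s,\bd,s')$ and all $j',p'$, add the move $(s,j',p')$, guarded by the old guard and $\la\bd\ra\lambda^0_{s',j',p'}$. Let the conditions be $\Phi^1(Z\cap K)$. The first disjunct is $(\Rk_q^\alpha(\Sigma_1))^\theta$.

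These moves generate the reachability relation of the skeleton. So the lower value holds when $\sk(\ell)\geq\alpha$. They also preserve the sets of any ladder backwards. If $K\subseteq H_0$, then by (\ref{phi}) and induction every upper stage $\gamma\geq1$ is contained in $H_\gamma$. This gives (S).

{\em Second disjunct.} It is a rank formula with states $(s,i,r)$, whose point at $w$ stands for the pair $((s,w),(r,w\up i))$. The moves lead to components. A move $(s,a,s')$ of $\Sigma$, with $a$ neither $\bd$ nor any $\up j'$, gives a move $(s,i,r)\to(s',i,r)$ along $a$ with the same guard. A move $(s,\bd,s')$ gives, for all $j',p'$, the moves
$$\begin{array}{ll}
(s,i,r)\to(s',j',p')\ \text{ along }\bd,&\text{with the additional guard }\la j'\ra\lambda^0_{p',i,r},\\[1mm]
(s,i,r)\to(p',i,r)\ \text{ along }j',&\text{with the additional guard }\la\bd\ra\lambda^0_{s',j',p'}.
\end{array}$$
If the pair in the body is $\beta_1$-good and its partner is $\beta_2$-good, then shifting the ladder shows that the original pair is $(\beta_2+\beta_1)$-good. In particular, all these moves preserve $\beta$-goodness backwards.

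Let first $\delta=1$. The condition says that a move of one of the last two kinds leads to a point of $Z\cap\lambda^0$, with $\lambda^1$ in place of $\lambda^0$ in its guard. Take the threshold $\omega$. The lower value holds when $h(\ell)\geq\omega$. By induction, the upper stage $m\geq1$ consists of $m$-good pairs, which gives (S).

Now let $\delta>1$. Write $\delta=\xi\kappa$ as in Lemma \ref{key}(2). Namely, if $\delta=\omega^{\eta+\omega^\zeta}$, where $\omega^\zeta$ is the last term of the Cantor normal form, put $\xi=\omega^\eta$ and $\kappa=\omega^{\omega^\zeta}$. For $\delta=\omega_1$ put $\xi=1$ and $\kappa=\omega_1$. In both cases $\omega^\xi<\alpha$.

For new variables $Y=(Y_{s,i,r})$, let $\Sigma_Y$ have the moves of $\Sigma$, new states $(i,r)$, stationary moves $s\to(i,r)$ guarded by $\lambda^0_{s,i,r}$, and moves $(i,r)\to r$ along $\up i$. The condition of an old state $s$ is
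$$\bigvee_{i,r}\,(Y_{s,i,r}\wedge\lambda^1_{s,i,r}\wedge Z_{(i,r)}),$$
and the other conditions are false. By induction we have the formulas $\lambda^{\omega^\xi}$ for $\Sigma_Y$; call them $\Gamma(Y)$. Use them as the conditions of the second disjunct, with bound variable $Y$ and threshold $\kappa$.

If $\cS$ fits $\Sigma$, then $\cS_{Y\cap Y_0}$ fits $\Sigma_Y$. Hence $G_\xi(Y)\subseteq\Gamma(Y)^-$, and the lower value holds when $g_\xi(\ell)\geq\kappa$.

For (S), suppose that all pairs in $Y\cap(\lambda^1)^+$ are $\mu$-good, where $\mu\geq1$. Let $(H_\gamma)$ be a ladder for $\Sigma$. Then $(H_{\mu\gamma})_\gamma$ becomes a ladder for $\Sigma_Y$ if we put each point $((i,r),y)$ into the same sets as $(r,y\up i)$. So $\Gamma(Y)^+$ consists of $\mu\omega^\xi$-good pairs. Starting with $\mu=1$, we see by induction that the upper stage $\gamma\geq1$ consists of $\omega^{\xi\gamma}$-good pairs. For $\gamma=\kappa$ this is (S). \qed

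\subsection{Decidability and a gap}

We now remove the assumption of locality. This is the step where a jump has to be traced to a single subtree.

\begin{Proposition}\label{simple}
From a formula on $\hat t$ one can compute a predicate of a simple program that refines it, for all terms and all values of the free variables.
\end{Proposition}

{\em Proof.} We use induction on the formula. Only the case $\Rk_q^\alpha(\Sigma)$ is non-trivial. By induction we may replace the guards by predicates of a simple program, and the conditions by predicates $out_q$ of a simple program $\Pi$. Let $\Pi_0$ be $\Pi$ with $Z$ empty. Let $\sigma$ and $\sigma^0$ be the formulas of Lemma \ref{thread}(1) for $\Pi$ and $\Pi_0$.

We construct a local description $\Sigma'$. Besides the states of $\Sigma$, it has the states $(B,s)$ and $(\theta,s)$. Here $s$ is a state of $\Sigma$, $B$ is a set of predicates of $\Pi$, and $\theta$ is a profile. These states ask for the facts $B$ at the current node, and for the profile $\theta$ there, respectively. The moves from a node $w$ are as follows.
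\begin{enumerate}\itemsep-1mm
\item[(a)] The moves of $\Sigma$.
\item[(b)] The unguarded stationary moves $q\to(\{out_q\},q)$ and $(B,s)\to s$.
\item[(c)] The stationary moves $q\to(\theta,q)$, guarded by $\sigma^0_{\theta,out_q}$.
\item[(d)] The moves $(\theta,s)\to(\theta',s')$ along $\up j$. The guard says that $(s,w)$ reaches $(s',w\up j)$ in $\Sigma$, and that $\sigma^0_{\theta',P}$ holds at $w\up i$ for every $(i,P)\in\theta$.
\item[(e)] The moves $(\theta,s)\to(B,s')$ along $\up j$. The guard says that $(s,w)$ reaches $(s',w\up j)$ in $\Sigma$, and that for every $(i,P)\in\theta$, either $i=j$ and $P\in B$, or $P(w\up i)$ is a fact of $\Pi_0$.
\end{enumerate}
Reachability is expressed by $\lambda^0_{s,j,s'}$ for the moves of $\Sigma$. The condition of $(B,s)$ is $\bigvee_\theta(A_\theta\wedge\bigwedge_{P\in B}\sigma_{\theta,P})$, where $A_\theta$ says that $\theta$ is contained in the true profile for $\Pi_0$. The other conditions are false.

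The guards and the $A_\theta$ do not involve $Z$, and they are defined by simple programs, using Lemma \ref{thread}(3). We treat them as free variables, so that $\Sigma'$ is local, and eliminate them at the end by the same lemma. The required program says that, by moves of $\Sigma'$, the current point with state $q$ reaches a point of $\Phi^\alpha(\text{true})$.

{\em Upper values.} Let $H_\gamma$ be the upper stages of $\Sigma$. Extend them to the new states as follows. Put $((B,s),w)$ into $H_\gamma$ if either $(s,w)\in H_\gamma$, or for every $\beta<\gamma$ all members of $B$ are upper facts of $\Pi$ at $w$ when $Z$ is the old $H_\beta$. Treat $((\theta,s),w)$ in the same way, using the facts at the nodes $w\up i$. No points at $\infty_j$ are included.

The resulting sequence is decreasing and continuous. The guards in (c)--(e) transfer each of the two alternatives from the target of a move to its source. For the moves from an old state $q$, note that $out_q$ with $Z=H_\beta$ places the point in $H_{\beta+1}$. Finally, the condition of $(B,s)$ at $H_\gamma$ gives the second alternative for $\gamma+1$. So we have a ladder for $\Sigma'$, whose initial set contains all points over $t$. By (\ref{phi}), the upper value of our program is contained in that of $\Rk^\alpha_q(\Sigma)$.

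{\em Lower values.} Let $\cS$ consist of the lower edges of $\Sigma'$ and the local jumps of its lower system. We show that each lower jump $u\jump\cU$ of $\Sigma$ is simulated in $\cS$ by a path followed by a jump to $\cU$.

Let $u=(q,y_0)$. The set $\Reach(u)$ is covered by the finitely many disjoint subtrees $T_y$, where $y$ is obtained from $y_0$ by a sequence of edges $\up j$. So $\cU$ contains $T_{y_m}$ for some sequence $y_i=y_{i-1}\up j_i$, $1\leq i\leq m$. If $Z\subseteq T_{y_m}$, then the true profile at $y_m$ is that of $\Pi_0$. Hence for $m=0$ we can move to $((\{out_q\},q),y_0)$ and jump.

Let $m>0$. Since $\cU$ is an ultrafilter, there is $s_m$ such that $u$ reaches $(s_m,y_m)$ and $\cU$ contains the points reachable from $(s_m,y_m)$. We may choose a path that successively enters the subtrees $T_{y_i}$ at points $(s_i,y_i)$, ending in $(s_m,y_m)$. Choose $Z_0\in\cU$, $Z_0\subseteq T_{y_m}$, for which the set $B$ of lower facts of $\Pi$ at $y_m$ is minimal. Since $\cU$ is closed under intersections, these facts hold for every $Z\in\cU$. Thus $((B,s_m),y_m)\jump\cU$ is a jump of $\cS$.

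Let $\theta_i$ be the true profile at $y_i$ for $Z=Z_0$. For $i<m$, the subtree $T_{y_i}$ is disjoint from $Z_0$. So are the subtrees of all continuations involved in these profiles, except for $T_{y_m}$. Therefore
$$u\to((\theta_0,q),y_0)\to\cdots\to((\theta_{m-1},s_{m-1}),y_{m-1})\to((B,s_m),y_m)$$
is a path by the moves (c)--(e).

It follows that the ranks of the lower system of $\Sigma$ are at most those of $\cS$. If $u$ has rank at least $\alpha$ in $\cS$, then Lemma \ref{climb}(1), applied to $\Reach(u)$, gives a reachable point of inner rank at least $\alpha$. By (\ref{phi}), this point is in $\Phi^\alpha(\text{true})^-$. \qed

\begin{Theorem}\label{decide}
There is an algorithm that, given an $n$-automaton $\cA$ and a closed formula $\varphi$ that is exact on $U(\cA)$, decides whether $\varphi$ holds at the root.
\end{Theorem}

{\em Proof.} Let $n>0$. By Lemmas \ref{order} and \ref{transfer}, we can translate $\varphi$ into a formula on $\hat t$, where $t=U(\cA')$. Refine it by a predicate $P$ of a simple program, and let $\varphi_1=\sigma_{\emptyset,P}$. This is a closed formula on $U(\cA')$. At the roots, $\varphi^-$ implies $\varphi_1^-$, and $\varphi_1^+$ implies $\varphi^+$.

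After $n$ steps we get a formula $\varphi_n$ on the unfolding of a finite graph, with
$$\varphi^-\Rightarrow\varphi_n^-\Rightarrow\varphi_n^+\Rightarrow\varphi^+.$$
Since $\varphi$ is exact, all four are equivalent. The value $\varphi_n^+$ can be computed on the finite graph, where all stages stabilise after finitely many steps. \qed

\begin{Theorem}\label{gap}
Let $\cA$ be an $n$-automaton and $\Sigma$ a description without free variables. On $U(\cA)$ we have $\Rk_q^{\kappa_n}(\Sigma)^-\subseteq\Rk_q^{\omega_1}(\Sigma)^+$.
\end{Theorem}

{\em Proof.} For $n=0$, the upper stages stabilise before $\omega$. For $n>0$, translate both formulas into simple programs on $\hat t$, as in the previous proof. The thresholds $\kappa_n=\omega^{\kappa_{n-1}}$ and $\omega_1$ both fall under the last case of Proposition \ref{loops}, with $\xi=1$.

Hence the two programs differ only in the thresholds of the two disjuncts. These are $\kappa_n$ and $\kappa_{n-1}$ in the first program, and $\omega_1$ in the second. After the applications of Lemma \ref{thread}, the disjuncts have become closed rank formulas on $t=U(\cA')$, combined only by programs. By induction, their lower values in the first program are contained in their upper values in the second. The assertion follows by monotonicity. \qed

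\section{Classifying the $\omega$-languages}\label{class}

In this section we express the Wadge invariants by exact formulas and prove the main results.

\subsection{Canonical sets}\label{canon}

We consider subsets of spaces of branches of countable trees. We write $A\leq_WB$ if $A=f^{-1}(B)$ for a continuous $f$, and $A\oplus B$ for the disjoint sum. By Wadge's lemma \cite[Theorem 21.14]{ke}, if $A,B$ are Borel, then $A\leq_WB$ or $B\leq_W\overline A$.

Let $E_{m,i}\subseteq\{i,\ldots,i+m\}^\omega$ consist of the sequences in which the least number occurring infinitely often is even. The sets $E_{m,0}$ and $E_{m,1}$ are incomparable \cite{wag}.

Let $I$ be the set of ordinals $\gamma$ with $0<\gamma<\omega_1^\omega$ whose last non-zero coefficient in base $\omega_1$ is a successor. Each $\gamma\in I$ is uniquely written as $\gamma'+\omega_1^m$, where $\gamma'$ is a multiple of $\omega_1^m$. Choose a countable cofinal subset $I_\gamma$ of $\{\beta\in I\mid\beta\leq\gamma'\}$.

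For $i<2$ we define $C_{\gamma,i}$ by induction. A point of its space is of one of two kinds. It may be a sequence in $\{i,\ldots,i+m\}^\omega$, which is judged by $E_{m,i}$. Or it may be a finite sequence of these numbers, followed by an {\em exit} $(\beta,j)\in I_\gamma\times\{0,1\}$ and by a point of the space of $C_{\beta,j}$; then it is judged by $C_{\beta,j}$. These Borel sets are variants of the normal forms of Wadge and Duparc \cite{wad,d01}.

\begin{Lemma}\label{can}
The set $C_{\gamma,1}$ is equivalent to the complement of $C_{\gamma,0}$, and these two sets are incomparable. If $\beta<\gamma$, then $C_{\beta,j}\leq_WC_{\gamma,i}$ for all $i,j$.
\end{Lemma}

{\em Proof.} For the first assertion, shift the numbers by one, exchange the signs $j$ in the exits, and use induction.

For the last assertion, use induction on $\gamma$ and then on $\beta$. If $\beta\leq\gamma'$, take an exit. Otherwise the last exponent $m'$ of $\beta$ is less than $m$. Then $\{j,\ldots,j+m'\}$, shifted by $0$ or $2$, lies in $\{i,\ldots,i+m\}$. Copy the numbers in this way, and apply the inner induction when an exit appears.

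Finally, let $f$ reduce $C_{\gamma,i}$ to $C_{\gamma,1-i}$. As $E_{m,i}\not\leq_WE_{m,1-i}$, some sequence without exits is mapped to one with an exit $(\beta,j)$. A finite prefix already forces this exit. Hence $C_{\beta,1-j}\leq_WC_{\gamma,i}\leq_WC_{\beta,j}$, which is impossible by induction. \qed

\medskip
Thus the degrees of the sets $C_{\gamma,i}$ and $C_{\gamma,0}\oplus C_{\gamma,1}$ are all distinct, and their order can be read off from the indices.

\subsection{Kernels}

Fix a deterministic acceptor $\cA$ of order $n$. We may assume that a state about to read a letter carries the least priority seen since the previous letter.

The nodes of $U(\cA)$ that start an infinite silent run are defined by an exact formula. It has threshold $\omega_1$, and both its move and its condition take one silent step. So we can define in $U(\cA)$, as in Lemma \ref{transfer}(3), the following graph $G$. Its vertices are the nodes about to read a letter and the nodes that start an infinite silent run. The latter get priority $1$ and a loop for each letter. From the former, a letter leads by its transition and by silent transitions to the first vertex that is met.

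Every vertex $v$ has one successor for each letter, and hence a language $L_v\subseteq X^\omega$ given by the parity condition. The language of $\cA$ is $L_{v_0}$, for the first vertex $v_0$ on the initial run. By Lemma \ref{transfer}(3), Theorem \ref{decide} applies to exact formulas on $G$ at $v_0$, and Theorem \ref{gap} applies on $G$.

Let $R_pY$ be the set of vertices from which $Y$ can be reached by a path, possibly empty, that enters only priorities $\geq p$. Put $R=R_0$. Let $S_pY$ be the set of vertices with a successor of priority $p$ in $Y$.

Call an operator {\em $p$-definable} if it is given by an exact formula and is additive with respect to the edges that enter priorities $\geq p$. These operators include $R_p$, $S_p$ and all $p'$-definable operators with $p'\geq p$. They are closed under union and composition. For a $p$-definable $D$ put
$$D^0Y=R_pY,\qquad D^{\beta+1}Y=R_pD(D^\beta Y),\qquad D^\lambda Y=\bigcap_{\beta<\lambda}D^\beta Y$$
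for limit $\lambda$. For a threshold $\alpha$, the operator $D^\alpha$ is again $p$-definable. Indeed, it is given by a rank formula with the condition $D(Z\cap R_pY)$, and it is additive by Lemma \ref{basic}(2). By composition, $D^\lambda$ is $p$-definable for every limit $\lambda<\varepsilon_0$.

Since $G$ is countable, $D^{\omega_1}Y$ is a fixed point of $R_pD$. It is the largest $N\subseteq R_pY$ with $N\subseteq R_pDN$. Define
$$\Ker_0^p=S_p^{\,\omega_1},\qquad \Ker_{m+1}^p=\Big(\bigcup_{p'>p,\ p'\not\equiv p}\Ker_m^{p'}R_pS_p\Big)^{\omega_1},\qquad O_{m,i}=\bigcup_{p\equiv i}R\,\Ker_m^p\,R.$$
Here the congruences are modulo $2$, the unions range over the priorities of $\cA$, and the powers are taken with respect to $R_p$. The operators $O_{m,i}$ are $0$-definable, and they are empty for large $m$.

An {\em $(m,i)$-kernel in $Y$ at $v$} is a continuous reduction $f$ of $E_{m,i}$ to $L_v$ such that the paths from $v$ on all the words $f(x)$ stay in $Y$.

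\begin{Lemma}\label{kernel}
\begin{enumerate}\itemsep-1mm
\item If $Y=RY$ and $v\in O_{m,i}Y$, then there is an $(m,i)$-kernel in $Y$ at $v$ that answers each input number by a non-empty finite word.
\item If there is an $(m,i)$-kernel in $Y$ at $v$ whose paths enter only priorities $\geq p_0$, then $v\in R_{p_0}\Ker^p_mY$ for some $p\geq p_0$ with $p\equiv i$.
\end{enumerate}
\end{Lemma}

{\em Proof.} (1) We show by induction on $m$ that such a kernel exists at every vertex of $N=\Ker_m^pY$, where $p\equiv i$, with paths that stay in $N$ and enter only priorities $\geq p$. For $m=0$ we have $N=R_pS_pN$, so we answer each number by a path through priority $p$ back to $N$.

For $m>0$, first move to some $\Ker_{m-1}^{p'}R_pS_pN$. While the input numbers exceed $i$, follow an $(m-1,i+1)$-kernel in $R_pS_pN\subseteq N$. On the number $i$, pass through priority $p$ to $N$ and start again. If $i$ occurs infinitely often, the least recurring priority is $p$. Otherwise the last inner kernel gives the right answer.

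(2) By the Baire category theorem there are a finite sequence $s$, a priority $p$ and a time $e$ with the following property. For comeagerly many $x$ extending $s$, the path on $f(x)$ enters only priorities $\geq p$ after time $e$, and enters $p$ infinitely often. By continuity, the first of these two statements holds for all $x$ extending $s$. A generic $x$ contains $i$ infinitely often, so $p\equiv i$. Clearly $p\geq p_0$.

Let $N\subseteq Y$ consist of the vertices visited from time $e$ on, for $x$ extending $s$. Each visit to a vertex $v'\in N$ is forced by a finite extension $s'$ of $s$. Extending $s'$ generically, we see that $N\subseteq R_pS_pN$.

If $m>0$, the extensions of $s'$ by numbers greater than $i$ give an $(m-1,i+1)$-kernel in $N$ at $v'$. By induction, $v'\in R_p\Ker_{m-1}^{p'}R_pS_pN$ for some $p'>p$ with $p'\not\equiv p$. In both cases $N\subseteq\Ker_m^pY$, by maximality of the latter set. Also $v\in R_{p_0}N$. \qed

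\medskip
Let $D_m=O_{m,0}O_{m,1}$, with powers taken with respect to $R$. The next lemma says that unbounded alternation of kernels produces a larger kernel.

\begin{Lemma}\label{nogap}
If $Y=RY$, then $D_m^{\omega_1}Y\subseteq O_{m+1,0}Y\cup O_{m+1,1}Y$.
\end{Lemma}

{\em Proof.} Let $N=D_m^{\omega_1}Y$. Then $N=RN=O_{m,0}O_{m,1}N$. Since $O_{m,i}$ maps each predecessor-closed set to a subset of it, $N\subseteq O_{m,0}N\cap O_{m,1}N$.

Let $v\in N$. Choose $v'\in N$ reachable from $v$ so as to maximise the least priority $p$ of the vertices of $N$ reachable from $v'$ by non-empty paths. Let $N'=N\cap\Reach(v')$. By maximality, $N'\subseteq R_pS_pN'$.

Take $i\not\equiv p$. By Lemma \ref{kernel}(1), every vertex of $N'$ has an $(m,i)$-kernel in $N$. This kernel lies in $N'$ and enters only priorities $\geq p$. By Lemma \ref{kernel}(2), the vertex is in $R_p\Ker_m^{p'}R_pS_pN'$ for some $p'>p$ with $p'\not\equiv p$. Hence $N'\subseteq\Ker_{m+1}^pY$, and $v\in R\,\Ker_{m+1}^pY$. \qed

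\medskip
For $\gamma<\omega_1^\omega$, let $Y_\gamma$ be the set of vertices $v$ such that $C_{\beta,j}\leq_WL_v$ for all $\beta\in I$ with $\beta\leq\gamma$ and all $j<2$. Clearly, $Y_\gamma=RY_\gamma$.

\begin{Lemma}\label{tests}
\begin{enumerate}\itemsep-1mm
\item For $\gamma=\gamma'+\omega_1^m\in I$ we have $C_{\gamma,i}\leq_WL_v$ iff $v\in O_{m,i}Y_{\gamma'}$.
\item If $\gamma$ is a multiple of $\omega_1^{m+1}$ and $\lambda$ is a countable limit ordinal, then $Y_{\gamma+\omega_1^m\lambda}=D_m^\lambda Y_\gamma$.
\item If the coefficients of $\gamma$ are below $\varepsilon_0$, then one can compute closed exact formulas for $Y_\gamma$ and, when $\gamma\in I$, for the sets $\{v\mid C_{\gamma,i}\leq_WL_v\}$.
\end{enumerate}
\end{Lemma}

{\em Proof.} (1) Let $v\in O_{m,i}Y_{\gamma'}$. Follow the kernel of Lemma \ref{kernel}(1) until an exit $(\beta,j)$ appears. Then reduce $C_{\beta,j}$ to the language of the current vertex.

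Conversely, restrict a reduction to the sequences without exits. Each vertex on the resulting paths is forced by a finite prefix, which can be continued by any exit. By Lemma \ref{can}, such a vertex lies in $Y_{\gamma'}$. So we have a kernel in $Y_{\gamma'}$, and Lemma \ref{kernel}(2) applies.

(2) Put $Y^\beta=Y_{\gamma+\omega_1^m\beta}$. By (1) and Lemma \ref{can},
\begin{equation}\label{succ}
Y^{\beta+1}=O_{m,0}Y^\beta\cap O_{m,1}Y^\beta,
\end{equation}
and the sequence is continuous at countable limits. Hence $Y^{\beta+2}\subseteq D_mY^\beta\subseteq Y^{\beta+1}$. By induction, $Y^{2\cdot\beta}\subseteq D_m^\beta Y^0\subseteq Y^\beta$. It remains to note that $2\cdot\lambda=\lambda$.

(3) Start with $Y_0$, the set of all vertices, and treat the coefficients from left to right. Use (2) for the limit part of a coefficient and (\ref{succ}) for its finite part. Then use (1). \qed

\subsection{Main results}

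\begin{Proposition}\label{all}
Every $L_v$ is Wadge equivalent to $C_{\gamma,0}$, $C_{\gamma,1}$ or $C_{\gamma,0}\oplus C_{\gamma,1}$, for some $\gamma\in I$ whose coefficients are below $\kappa_n$.
\end{Proposition}

{\em Proof.} Let $\gamma=\gamma'+\omega_1^m$ be the least element of $I$ with $v\notin Y_\gamma$. It exists because $O_{m,i}$ is empty for large $m$. If one of the sets $C_{\gamma,i}$ reduces to $L_v$, then the other does not, so $L_v\equiv_WC_{\gamma,i}$ by Wadge's lemma.

Suppose that neither reduces. If $m>0$, then $v\in Y_{\gamma'+\omega_1^{m-1}\lambda}$ for all countable $\lambda$, so $v\in D_{m-1}^{\omega_1}Y_{\gamma'}$. This contradicts Lemmas \ref{nogap} and \ref{tests}(1). Thus $m=0$, and no infinite path from $v$ stays in $Y_{\gamma'}$, since such a path would be a kernel.

By K\"onig's lemma, all paths of a certain length from $v$ end outside $Y_{\gamma'}$. By Wadge's lemma, the language at each of these finitely many ends reduces to some $C_{\beta,j}$ with $\beta\leq\gamma'$. For the largest such $\beta$ we get $L_v\leq_WC_{\beta,0}\oplus C_{\beta,1}$. The converse reduction holds because $v\in Y_\beta$.

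It remains to bound the coefficients. Let $\gamma$ now be the index of the degree of $L_v$, and let $m$ be the largest exponent whose coefficient is at least $\kappa_n$, if there is one. Let $\gamma_1$ be the part of $\gamma$ with exponents above $m$. Then $\gamma_1+\omega_1^m\kappa_n<\gamma$, so $v\in D_m^{\kappa_n}Y_{\gamma_1}$. The set $Y_{\gamma_1}$ has a closed exact formula, so Theorem \ref{gap} gives $v\in D_m^{\omega_1}Y_{\gamma_1}$. By Lemmas \ref{nogap} and \ref{tests}(1), some $C_{\gamma_1+\omega_1^{m+1},\,i}$ reduces to $L_v$. Its index exceeds $\gamma$, contradicting Lemma \ref{can}. \qed

\medskip
{\em Proof of Theorem \ref{main1}.} Let $L$ be the given language. For $\gamma\in I$ with coefficients below $\varepsilon_0$, the relation $C_{\gamma,i}\leq_WL$ is decidable by Lemma \ref{tests}(3) and Theorem \ref{decide}. Enumerate such $\gamma$ until one of the following happens.
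\begin{itemize}\itemsep-1mm
\item Exactly one of the sets $C_{\gamma,i}$ reduces to $L$. Then $L\equiv_WC_{\gamma,i}$.
\item Both sets $C_{\gamma,i}$ reduce to $L$, and neither of the sets $C_{\gamma+1,i}$ does. Then $L\equiv_WC_{\gamma,0}\oplus C_{\gamma,1}$.
\end{itemize}
Correctness and termination follow from Proposition \ref{all} and Lemma \ref{can}. Two degrees are compared by comparing their indices. \qed

\medskip
{\em Proof of Theorem \ref{main2}.} By Proposition \ref{all}, it remains to realise the listed degrees. We use two known facts. Every ordinal below $\kappa_n$ is, as an ordered set, a graph of level $n$ in the pushdown hierarchy \cite{bc}. The graphs of level $n$ are closed under finite disjoint unions and monadic interpretations, and they are the graphs obtained from the configuration graphs of $n$-automata by contracting silent transitions \cite{cw}.

Let $\gamma\in I$ have coefficients $\alpha_m<\kappa_n$, and let $\gamma_{>m}$ be its part with exponents above $m$. Consider the graph with the vertices $\gamma_{>m}+\omega_1^m(\xi+1)$, for all $m$ and all $\xi<\alpha_m$. From each vertex draw an edge to each smaller one, coloured by the last exponent of the target. By the facts above, this graph is presented by an $n$-automaton started at the largest vertex $\gamma$.

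We turn this automaton into a deterministic acceptor. It stores a sign $i$ and the last exponent $m$ of the current vertex. At a vertex, an input number $p\in\{i,\ldots,i+m\}$ produces the priority $p$. Other input letters choose the transitions of the simulated automaton, including the silent ones, and the next sign. Inapplicable letters are ignored. All these steps produce the priority $i$, until the next vertex is reached and $(m,i)$ is updated.

By induction on $\beta$, the language accepted from the vertex $\beta$ with sign $i$ is equivalent to $C_{\beta,i}$. To reduce $C_{\beta,i}$ to it, copy the numbers, and answer an exit by moving to a sufficiently large smaller vertex. For the converse, copy the priorities until a new vertex is reached. In both directions the reduction is completed by Lemma \ref{can} and the induction hypothesis. Thus both $C_{\gamma,i}$ are realised. A first letter that chooses the sign realises their sum.

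The elements of $I$ with coefficients below $\kappa_n$ have order type $\kappa_n^\omega$. Those with coefficients below $\varepsilon_0$ do not form an initial segment of $I$, so the union over all $n$ has to be counted separately; we do this in the remark below. \qed

\medskip
{\em Remark on the length of the union.} There are two ways to measure all orders together. The lengths $\kappa_n^\omega$ of the individual hierarchies have supremum $\varepsilon_0$, and this is the sense in which Theorem \ref{main2} and the abstract speak of length $\varepsilon_0$. If instead all the degrees of $\bigcup_n\cD_n$ are placed in a single well-order, up to complementation and omitting the sums, its order type is $\varepsilon_0^\omega$. Indeed, by the first part of the theorem its indices are exactly the $\gamma\in I$ with all coefficients below $\varepsilon_0$.

\begin{Corollary}
Given $L\in\cD_n$ and $m$, one can decide whether $L$ is Wadge equivalent to a language in $\cD_m$. In particular, one can decide whether $L$ is Wadge equivalent to a regular $\omega$-language.
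\end{Corollary}

{\em Proof.} Compute the degree and compare its coefficients with $\kappa_m$. \qed

\section{Future work}

Three questions remain open. The first is to extend Theorem \ref{main1} to $k$-partitions for $k>2$, where the degrees are no longer semi-well-ordered. This seems to require several transfinite thresholds to be approached simultaneously. The second is the case of collapsible pushdown automata, for which the finite profiles of Section \ref{form} are not available. The third is the complexity of the problem: our algorithm searches for the degree and gives no useful bound on the running time.

\end{document}
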